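\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ze}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\full}{\mathbf{1}}


\title[The front of the exclusion reactive process]{A short proof of the
limit theorems for the front of the exclusion reactive process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the reaction $X+Y\to 2X$ on the integers, where the $X$
particles perform symmetric simple exclusion and invade a static Bernoulli
field of $Y$ particles of density $\rho$. Jara, Moreno and Ram\'{\i}rez
proved a law of large numbers and a functional central limit theorem for the
front, and the convergence to equilibrium of the configuration behind it.
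We give a short and self-contained proof of these results. It works directly
with the stirring construction, and all the tail estimates come from two
supermartingale bounds. We also observe that the equilibrium is the
Bernoulli measure, so that the speed of the front is $\rho$.
\end{abstract}

\maketitle

\section{Introduction}

The reaction $X+Y\to 2X$ is one of the simplest microscopic mechanisms that
produce a travelling front (the physical literature is surveyed in
\cite{p}). Most rigorous results concern particles which move as independent
random walks. For static $Y$ particles, Comets, Quastel and Ram\'{\i}rez
\cite{cqr1,cqr2} showed that the front has Gaussian fluctuations in
dimension one. When both species jump at the same rate, Kesten and
Sidoravicius \cite{ks} proved a shape theorem, and B\'erard and Ram\'{\i}rez
\cite{br} a one-dimensional central limit theorem. The proofs in
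\cite{cqr1,cqr2,br} use regeneration times in the style of Sznitman and
Zerner \cite{sz}, defined by means of a space-time line which separates the
front from the particles it has left behind.

Motivated by the simulations of \cite{mskb}, Jara, Moreno and Ram\'{\i}rez
\cite{jmr} carried out this program for $X$ particles subject to exclusion.
Our purpose is to give a simpler proof of their theorems.

The model is as follows. Fix $0<\rho<1$. Each positive site initially holds
a motionless $Y$ particle with probability $\rho$, independently of the
others. The $X$ particles start at sites $x\le 0$ and perform symmetric
simple exclusion. An $X$ particle that jumps onto a $Y$ particle changes
places with it and converts it into an $X$. Let $r_t$ be the {\it front},
that is, the largest site reached by time $t$, with $r_0=0$. Let $p_t$ be
the number of conversions up to time $t$, and $\eta_t(x)\in\{0,1\}$ the
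number of $X$ particles at $x\le r_t$. The {\it exclusion reactive process}
$(r_t,p_t,\eta_t)$ has generator
\begin{equation}
\label{gen}
\begin{split}
Lf(r,p,\eta)={}&\sum_{x<r}\big(f(r,p,\eta^{x,x+1})-f(r,p,\eta)\big)\\
&+\rho\,\eta(r)\big(f(r+1,p+1,\eta+\delta_{r+1})-f(r,p,\eta)\big)\\
&+(1-\rho)\,\eta(r)\big(f(r+1,p,\eta-\delta_r+\delta_{r+1})-f(r,p,\eta)\big),
\end{split}
\end{equation}
where $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged.
This is the dynamics described and analyzed in \cite{jmr}. The generator
displayed in the arXiv version of that paper has $\eta$ in place of
$\eta-\delta_r+\delta_{r+1}$; our proof covers that reading too (see section
\ref{alternative}).

We call a configuration {\it nontrivial} if it contains at least one $X$
particle. We write $\xi_t(i):=\eta_t(r_t-i)$, $i\ge 0$, for the process seen
from the front, and $\nu_\rho$ for the product Bernoulli measure of density
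$\rho$.

\begin{theorem}
\label{theorem1}
There are constants $v,w,\sigma_1,\sigma_2\in(0,\infty)$ such that the
following holds for every nontrivial initial configuration.
\begin{itemize}
\item[(i)] Almost surely, $r_t/t\to v$ and $p_t/t\to w$ as $t\to\infty$.
\item[(ii)] As $\epsilon\to 0$, the processes
$$
\epsilon^{1/2}(r_{t/\epsilon}-vt/\epsilon)\qquad\text{and}\qquad
\epsilon^{1/2}(p_{t/\epsilon}-wt/\epsilon),\qquad t\ge 0,
$$
converge in law in the Skorokhod space to Brownian motions with respective
variances $\sigma_1$ and $\sigma_2$.
\end{itemize}
Moreover, $v=\rho$ and $w=\rho^2$.
\end{theorem}

\begin{theorem}
\label{theorem2}
There is a probability measure $\mu_\infty$ to which the law of $\xi_t$
converges weakly, for every nontrivial initial configuration. The process
$\xi_t$ has exactly two extremal invariant measures, namely $\mu_\infty$ and
the point mass $\delta_\emptyset$ at the empty configuration. Moreover,
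$\mu_\infty=\nu_\rho$.
\end{theorem}

Apart from their last sentences, these are the two theorems of \cite{jmr}.
The explicit values are not given there. They come from a short invariance
argument, which the rest of the proof does not need. Speeds of related
models have been computed or approximated in \cite{wss,kt}.

The proof in \cite{jmr} maps the system to a zero-range process, constructs
a version of it with priorities, and bounds the front from below by an
auxiliary ballistic front. It then defines regeneration times through two
space-time lines and an alternating sequence of stopping times, relying on
large deviation estimates adapted from \cite{cqr2}. We use none of these
constructions. The main point is that a product over the particles of a
one-particle survival probability is a supermartingale, and that each step
of the front multiplies it by an independent factor. This bounds the time
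the front spends at a site, uniformly in the site (Lemma \ref{wait}). No
ballistic lower bound is then needed: it suffices that the front reaches $n$
in a time of order $n^{3/2}$, which is too short for the initial particles
to follow it.

Several ingredients are borrowed. Our regeneration times are a variant of
those proposed in the last section of \cite{jmr}, whose independence
property is proved there following Kesten \cite{k}, but whose finiteness and
moments are not studied. They are also close to Kuczek's break points
\cite{ku}. Inequality (\ref{liggett}) below is the computation behind
Liggett's comparison between exclusion and independent particles
\cite[Section VIII.1]{l}. The ideas of letting recently converted particles
push the front, and of controlling old particles by exponential martingales,
go back to \cite{cqr1,cqr2}. The passage from regeneration times to limit
theorems is standard and follows \cite{cqr2,jmr}. The only external results
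we use are textbook facts on random walks and martingales, Donsker's theorem
and the key renewal theorem.

In section \ref{stamped} we construct the process and its regeneration
times. Section \ref{p12} derives the theorems from a moment bound, proved in
section \ref{tail}, and from the positivity of the variances, proved in
section \ref{nondegeneracy}. Section \ref{alternative} treats the other
reading of the generator.

\section{Stamped process and regeneration times}
\label{stamped}

\subsection{Stamped process}
We picture the configuration as an infinite deck of cards. The card at
{\it depth} $i\ge 0$ sits at the site $r_t-i$ and has {\it value}
$\xi_t(i)$. Each card also carries a {\it stamp}, which is $0$ for the cards
of the initial deck. We call {\it stage} $n$ the time interval
$[T_n,T_{n+1})$ during which the front is at $n$, and we put
$\tau_n:=T_{n+1}-T_n$, with $T_0=0$.

Let $\omega_0,\omega_1,\ldots$ be i.i.d. Each $\omega_n$ consists of a
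Bernoulli variable $B_n$ of parameter $\rho$ and of rate one Poisson clocks
numbered $0,1,2,\ldots$, all independent. The clocks of $\omega_n$ are
started at time $T_n$ and are used only in stage $n$, as follows.
\begin{itemize}
\item When clock $i\ge 1$ rings, the cards at depths $i-1$ and $i$ are
exchanged.
\item When clock $0$ rings, the top card is {\it inspected}. If its value is
$0$, nothing happens. If its value is $1$, this inspection ends stage $n$.
The card is then discarded and two new cards with stamp $n+1$ are put on the
deck: one of value $1$ at depth $0$, and one of value $B_{n+1}$ at depth
$1$. The other cards keep their sites.
\end{itemize}
The exchanges are well defined, because infinitely many clocks are silent
during any bounded time interval. Under the exchanges, the depth of a given
card is a recurrent random walk independent of clock $0$. Hence, if the
initial deck is nontrivial, every stage ends almost surely. By lack of
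memory, the clocks of the successive stages join into independent Poisson
processes. In particular $r_t$ is bounded by a rate one Poisson process, and
with
$$
p_t=B_1+\cdots+B_{r_t}
$$
we have constructed the process with generator (\ref{gen}).

Unless otherwise stated, the initial deck is nontrivial and fixed. We write
$\pp_\full$ instead of $\pp$ when it is the {\it full} deck, all of whose
values are $1$.

\subsection{Regeneration times}
For $1\le m<n\le\infty$, let
$$
G_{m,n}:=\{\text{no card with stamp less than $m$ is inspected in a stage
$j\in[m,n)$}\},
$$
and $G_m:=G_{m,\infty}$. Directly from the definition,
\begin{equation}
\label{nest}
G_m\cap G_n=G_{m,n}\cap G_n\qquad\text{for } m<n<\infty .
\end{equation}

\begin{lemma}
\label{blind}
The indicator of $G_{m,n}$ is a function of $(\omega_j)_{m\le j<n}$. On
$G_{m,n}$, so are the durations $(\tau_j)_{m\le j<n}$ and the evolution,
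during these stages, of the depths and values of the cards with stamp at
least $m$. These functions depend only on $n-m$, and not on the initial
deck.
\end{lemma}

\begin{proof}
At time $T_m$, turn face down the cards with stamp less than $m$. The deck
now reads $(1,B_m,*,*,\ldots)$, whatever happened before. The value of a
card matters only when it is inspected. So we can run this deck using
$\omega_m,\omega_{m+1},\ldots$ alone, until a card $*$ is inspected for the
first time.
\end{proof}

Let $N_1<N_2<\cdots$ be the integers $m\ge 1$ for which $G_m$ occurs. The
{\it regeneration times} are $\kappa_k:=T_{N_k}$, and we put
$\ell_k:=\kappa_{k+1}-\kappa_k$. The next proposition is proved in section
\ref{tail}.

\begin{proposition}
\label{base}
We have $\delta:=\pp[G_1]>0$, and almost surely $G_m$ occurs for infinitely
many $m$. Under $\qq:=\pp[\,\cdot\,|G_1]$, the variables $N_2$ and $\ell_1$
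have finite moments of all orders.
\end{proposition}

Write $\theta_n:=(\omega_n,\omega_{n+1},\ldots)$, and let $\mathcal G_k$ be
the $\sigma$-algebra generated by $(N_k,\omega_0,\ldots,\omega_{N_k-1})$.
Define the $k$-th {\it cycle} by
$$
\mathcal C_k:=\Big(\ell_k,\ N_{k+1}-N_k,\ \sum_{N_k\le n<N_{k+1}}B_n\Big).
$$

\begin{proposition}
\label{iid}
For each $k\ge1$, the sequence $\theta_{N_k}$ is independent of
$\mathcal G_k$ and has the law of $\theta_1$ under $\qq$. The cycles are
i.i.d. and independent of $\mathcal G_1$. Their law is that of
$\mathcal C_1$ under $\qq$, and does not depend on the initial deck.
\end{proposition}

\begin{proof}
Let $J$ be the event that exactly $k-1$ of the events $G_{m,n}$, $1\le m<n$,
occur. By (\ref{nest}), $\{N_k=n\}=J\cap G_n$. By Lemma \ref{blind}, $J$
depends only on $\omega_0,\ldots,\omega_{n-1}$, and $G_n$ only on
$\theta_n$. Hence, for $H\in\sigma(\omega_0,\ldots,\omega_{n-1})$ and
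measurable $\Gamma$,
$$
\pp[H,\,N_k=n,\,\theta_n\in\Gamma]
=\pp[H\cap J]\,\delta\,\qq[\theta_1\in\Gamma]
=\pp[H,\,N_k=n]\,\qq[\theta_1\in\Gamma].
$$
This is the first claim. By Lemma \ref{blind}, $\mathcal C_k$ is a fixed
function of $\theta_{N_k}$. By (\ref{nest}), $N_1,\ldots,N_{k-1}$ are the
integers $m<N_k$ for which $G_{m,N_k}$ occurs. Thus
$\mathcal G_1\subset\mathcal G_k$, and
$\mathcal C_1,\ldots,\mathcal C_{k-1}$ are $\mathcal G_k$-measurable. The
other claims follow.
\end{proof}

\section{Proof of theorems \ref{theorem1} and \ref{theorem2}}
\label{p12}

\subsection{Proof of theorem \ref{theorem1}}
Let $Z_t$ be either $r_t$ or $p_t$, and let
$U_k:=Z_{\kappa_{k+1}-}-Z_{\kappa_k-}$. This is the second or the third
coordinate of $\mathcal C_k$, so the pairs $(U_k,\ell_k)$ are i.i.d. and
square integrable. Put
$$
u:=\frac{\ee[U_1]}{\ee[\ell_1]},\qquad
\sigma:=\frac{\ee[(U_1-u\ell_1)^2]}{\ee[\ell_1]},\qquad
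W_K:=\sum_{k=1}^K(U_k-u\ell_k).
$$
The constants $u$ and $\sigma$ do not depend on the initial deck. Let $K_t$
be the number of regeneration times in $[0,t]$. By the law of large numbers,
$K_t/t\to 1/\ee[\ell_1]$ almost surely. Since $Z$ is nondecreasing,
$$
|Z_t-ut-W_{K_t}|\le N_1+u\kappa_1+\max_{k\le K_t}(U_k+u\ell_k),
$$
where an empty maximum is $0$. The right-hand side is nondecreasing in $t$,
and is almost surely $o(\sqrt t)$ by square integrability.

As $W_K/K\to0$ almost surely, we obtain $Z_t/t\to u$. For $Z=r$ the limit
$v$ is positive because $U_1\ge1$. For $Z=p$ the limit is $w=\rho v$, by the
law of large numbers for the $B_n$. This proves (i).

By Donsker's theorem, $\epsilon^{1/2}W_{\lfloor t/\epsilon\rfloor}$
converges in law to a Brownian motion of variance $\sigma\ee[\ell_1]$. The
time changes $\epsilon K_{t/\epsilon}$ converge almost surely and locally
uniformly to $t/\ee[\ell_1]$. Both limits are continuous and the second is
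deterministic, so we may compose them \cite[Section 14]{b}. Therefore
$\epsilon^{1/2}W_{K_{t/\epsilon}}$, and with it
$\epsilon^{1/2}(Z_{t/\epsilon}-ut/\epsilon)$, converges in law to a Brownian
motion of variance $\sigma$. Section \ref{nondegeneracy} shows that
$\sigma>0$, which gives (ii).

It remains to compute $v$. The process $\xi_t$ evolves by exchanges which
ignore the values, and by an update at the times of an independent Poisson
process. The update does nothing if $\xi(0)=0$, and otherwise it is
$$
(1,\xi(1),\xi(2),\ldots)\longmapsto(1,B,\xi(1),\xi(2),\ldots),
$$
with $B$ a fresh Bernoulli variable of parameter $\rho$. Both operations
preserve $\nu_\rho$, so $\nu_\rho$ is invariant. Starting from it, we have
$\ee[r_t]=\int_0^t\ee[\xi_s(0)]\,ds=\rho t$. The Poisson bound makes
$(r_t/t)_{t\ge1}$ uniformly integrable. Hence $v=\rho$ and $w=\rho^2$. \qed

\subsection{Proof of theorem \ref{theorem2}}
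The law of $\ell_1$ has no atoms (Lemma \ref{atom}), so the key renewal
theorem \cite[Section V.4]{a} applies in the following form. Suppose that
$z\ge0$ vanishes on $(-\infty,0)$, is almost everywhere continuous, and is
dominated on $[0,\infty)$ by a bounded, nonincreasing and integrable
function. Then
\begin{equation}
\label{krt}
\lim_{t\to\infty}\sum_{k\ge1}\ee[z(t-\kappa_k)]
=\frac1{\ee[\ell_1]}\int_0^\infty z(s)\,ds .
\end{equation}

Let $f$ take values in $[0,1]$ and depend only on $\xi(0),\ldots,\xi(d)$.
Fix an integer $j>2d$. Let $\chi_k(t)$ be the indicator of the event that
$\kappa_{k+j}\le t<\kappa_{k+j+1}$ and that, at time $t$, all the cards at
depths $0,\ldots,d$ have stamp at least $N_k$. Then
$\chi(t):=\sum_{k\ge1}\chi_k(t)$ is $0$ or $1$. By Lemma \ref{blind}, the
path $s\mapsto f(\xi_{\kappa_k+s})\chi_k(\kappa_k+s)$, $s\ge 0$, is a fixed
function of $\theta_{N_k}$. Proposition \ref{iid} therefore gives
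$$
\ee[f(\xi_t)\chi(t)]=\sum_{k\ge1}\ee[z(t-\kappa_k)],\qquad
z(s):=\ee_\qq[f(\xi_{\kappa_1+s})\chi_1(\kappa_1+s)],
$$
with $z(s):=0$ for $s<0$. The function $z$ does not depend on the initial
deck. It is right-continuous, hence almost everywhere continuous, and it is
at most $\qq[\kappa_{j+2}-\kappa_1>s]$. By (\ref{krt}),
$\ee[f(\xi_t)\chi(t)]$ has a limit $I_j(f)$ which does not depend on the
initial deck. Since
$$
0\le \ee[f(\xi_t)]-\ee[f(\xi_t)\chi(t)]\le 1-\ee[\chi(t)],
$$
all the limit points of $\ee[f(\xi_t)]$, for all nontrivial initial decks,
lie in one interval of length $1-I_j(1)$.

We check that this length tends to $0$ as $j\to\infty$. We may use the full
initial deck. Under $\qq$ we have $N_1=1$, so $\ee[\ell_1](1-I_j(1))$ is the
$\qq$-expected time in $[\kappa_{j+1},\kappa_{j+2})$ during which some card
with stamp $0$ has depth at most $d$. These times belong to stages
$n>j>2d$, so such a card is at a site $n-d\ge n/2$ or beyond. This is the
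event $A_n$ of Lemma \ref{old} below. By that lemma and the Cauchy--Schwarz
inequality,
$$
\ee[\ell_1](1-I_j(1))\le
\ee[\ell_1^2]^{1/2}\Big(\delta^{-1}\sum_{n>j}\pp_\full[A_n]\Big)^{1/2}
\longrightarrow 0 .
$$

Thus $\ee[f(\xi_t)]$ converges for every local $f$. By compactness of the
state space, the law of $\xi_t$ has a weak limit $\mu_\infty$, which is the
same for all nontrivial initial decks. The empty configuration is absorbing.
So, starting from any law $\mu$, the law of $\xi_t$ converges to
\begin{equation}
\label{mix}
a\,\delta_\emptyset+(1-a)\,\mu_\infty,\qquad a:=\mu(\{\emptyset\}).
\end{equation}
Taking $\mu=\nu_\rho$, which is invariant, we get $\mu_\infty=\nu_\rho$.
Taking for $\mu$ any invariant measure, we see that it is a mixture of
$\delta_\emptyset$ and $\mu_\infty$. \qed

\section{Estimates for the regeneration times}
\label{tail}

By Lemma \ref{blind}, it suffices to prove Proposition \ref{base} for the
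full initial deck. The letters $c$ and $C$ denote positive constants which
depend only on $\rho$ and may change from line to line. We begin with the
main estimate.

\begin{lemma}
\label{wait}
For all $n\ge0$ and $t\ge0$, we have $\pp_\full[\tau_n>t]\le Ce^{-c\sqrt t}$.
\end{lemma}

\begin{proof}
Identify a configuration with its set of occupied sites. For a finite set
$\zeta\subset\ze$ and a function $\phi\ge0$, put
$\phi^\zeta:=\prod_{x\in\zeta}\phi(x)$. Let $\mathcal L$ be the generator of
symmetric simple exclusion on $\ze$, and let
$\Delta\phi(x):=\phi(x+1)+\phi(x-1)-2\phi(x)$. Adding and subtracting the
jumps forbidden by exclusion, we find
\begin{equation}
\label{liggett}
\begin{split}
\mathcal L\phi^\zeta
&=\sum_{x\in\zeta}\Delta\phi(x)\,\phi^{\zeta\setminus\{x\}}
-\sum_{\{x,x+1\}\subset\zeta}\big(\phi(x+1)-\phi(x)\big)^2
\phi^{\zeta\setminus\{x,x+1\}}\\
&\le\sum_{x\in\zeta}\Delta\phi(x)\,\phi^{\zeta\setminus\{x\}} .
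\end{split}
\end{equation}
Fix $n$ and $t$. Let $S$ be the random walk with generator $\Delta$ started
at $0$, let $M_s:=\max_{s'\le s}S_{s'}$, and define
$$
h_s(x):=P[M_s\le n-x].
$$
Then $h_s(n+1)=0$. For $x\le n$ we have $h_0(x)=1$ and
$\Delta h_s(x)=\partial_sh_s(x)\le0$. Let $\zeta_s$ be the exclusion process
started from a finite subset of $(-\infty,n]$ and stopped when a particle
reaches $n+1$. By (\ref{liggett}) and Dynkin's formula, both
\begin{equation}
\label{super}
(h_t^{\zeta_s})_{s\ge 0}\qquad\text{and}\qquad
(h_{t-s}^{\zeta_s})_{0\le s\le t}
\end{equation}
are supermartingales with values in $[0,1]$.

Start the reactive process from the finite configuration $\{-m,\ldots,0\}$.
During stage $j$, the particles evolve as an exclusion process on $\ze$,
until one of them jumps from $j$ to $j+1$. The vacated site $j$ is then
filled if $B_{j+1}=1$. For $j<n$, optional stopping of the first
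supermartingale in (\ref{super}) gives
\begin{equation}
\label{step}
\ee\big[h_t^{\eta_{T_{j+1}}}\big]\le
\big(1-\rho+\rho h_t(j)\big)\,\ee\big[h_t^{\eta_{T_j}}\big].
\end{equation}
In stage $n$ we use the second one. Its final value is the indicator of
$\{\tau_n>t\}$, so $\pp[\tau_n>t]\le\ee[h_t^{\eta_{T_n}}]$. Iterating
(\ref{step}), and using $h_t\le1-\rho+\rho h_t$ for the initial particles,
we get
$$
\pp[\tau_n>t]\le\prod_{x=-m}^{n-1}\big(1-\rho+\rho h_t(x)\big)
\le\exp\Big(-\rho\sum_{x=-m}^{n-1}P[M_t>n-x]\Big).
$$

Now let $m\to\infty$. In the process started from the full deck, only
finitely many cards are inspected up to time $T_{n+1}$. Hence, almost
surely, $\tau_n$ is the same for both initial conditions when $m$ is large.
The sum above tends to $\sum_{k\ge2}P[M_t\ge k]\ge E[S_t^+]-1$, and
$E[S_t^+]\sim\sqrt{t/\pi}$ as $t\to\infty$.
\end{proof}

For $n\ge1$, let $A_n$ be the event that some card with stamp $0$ visits
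$[n/2,\infty)$ before time $T_{n+1}$. In particular, $A_n$ occurs if such a
card is inspected in stage $n$.

\begin{lemma}
\label{old}
For all $n\ge1$, we have $\pp_\full[A_n]\le Ce^{-cn^{1/4}}$.
\end{lemma}

\begin{proof}
Put $t:=2n^{3/2}$ and $\lambda:=n^{-3/4}$. If $T_{n+1}>t$, then one of
$\tau_0,\ldots,\tau_n$ exceeds $\sqrt n$. By Lemma \ref{wait}, this has
probability at most $C(n+1)e^{-cn^{1/4}}$.

Let $X_s$ be the site of the card which starts at $x\le0$, frozen if the
card is discarded. Until it is frozen, it jumps to the left at rate $1$ and
to the right at rate at most $1$. Since
$e^\lambda+e^{-\lambda}-2\le2\lambda^2$, the process
$e^{\lambda X_s-2\lambda^2s}$ is a supermartingale. By the maximal
inequality, the probability that some card with stamp $0$ visits
$[n/2,\infty)$ by time $t$ is at most
$$
\sum_{x\le0}e^{\lambda x-\lambda n/2+2\lambda^2t}
\le 2n^{3/4}e^{4-n^{1/4}/2}.
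$$
Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{base}]
We first show that $\delta>0$. By Lemma \ref{old} and the Borel--Cantelli
lemma, almost surely only finitely many cards with stamp $0$ are ever
inspected. So there is an $m\ge1$ such that, starting from the full deck,
with probability at least $1/2$ no card of initial depth greater than $m$ is
ever inspected.

Let $H$ be the event that $B_1=\cdots=B_m=1$ and that, for each $1\le j<m$,
clock $0$ of $\omega_j$ rings before clock $j+1$ of $\omega_j$. On $H$, we
see by induction on $j=1,\ldots,m$ that at time $T_j$ the deck is full, and
that the cards with positive stamp are those at depths $0,\ldots,j$. Indeed,
for $j<m$, stage $j$ ends at its first inspection, before any exchange
between depths $j$ and $j+1$. In particular no card with stamp $0$ is
inspected in stages $1,\ldots,m-1$. The clocks of $\omega_m$ and the
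sequence $\theta_{m+1}$ are independent of $H$, and they drive the process
after $T_m$. Therefore
$$
\delta\ge\tfrac12\,\pp[H]=(\rho/2)^m>0 .
$$

Next, by Lemmas \ref{blind} and \ref{old}, for all $i,k\ge1$,
$$
\pp[G_{i,i+k}\setminus G_i]=\pp[G_{1,1+k}\setminus G_1]
\le\sum_{n>k}\pp_\full[A_n]\le Ce^{-ck^{1/4}} .
$$
For $k\ge2$, let $E_k$ be the event that none of
$G_k,G_{2k},\ldots,G_{k^2}$ occurs. The $k$ events $G_{i,i+k}$, with
$i=k,2k,\ldots,k^2$, depend on disjoint blocks of the sequence $(\omega_n)$,
and each has probability at least $\delta$. Hence
$$
\pp[E_k]\le(1-\delta)^k+Cke^{-ck^{1/4}} .
$$
This tends to $0$, so almost surely $G_i$ occurs for infinitely many $i$.

Finally, on $G_1\setminus E_k$ we have $N_2\le k^2$. If in addition
$\tau_n\le k$ for all $n<k^2$, then $\ell_1\le k^3$. By Lemma \ref{wait},
$$
\qq[N_2>k^2\text{ or }\ell_1>k^3]\le
\delta^{-1}\big(\pp[E_k]+Ck^2e^{-c\sqrt k}\big),
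$$
which decays faster than any power of $k$.
\end{proof}

\section{Non-degeneracy}
\label{nondegeneracy}

\begin{lemma}
\label{atom}
The law of $\ell_1$ has no atoms.
\end{lemma}

\begin{proof}
Fix $s>0$ and $m\le n$. If $T_{n+1}-T_m=s$, then clock $0$ of $\omega_n$
rings exactly at its time $s-(T_n-T_m)$. This time is independent of
$\omega_n$, so the event has probability zero. Now $\ell_1$ is one of the
countably many differences $T_{n+1}-T_m$.
\end{proof}

In the proof of theorem \ref{theorem1}, the variable $U_1$ is an integer and
$u>0$. By Lemma \ref{atom}, $U_1-u\ell_1\ne0$ almost surely. Hence
$\sigma>0$, both for $r_t$ and for $p_t$.

\section{An alternative rule at the front}
\label{alternative}

Suppose that $\eta-\delta_r+\delta_{r+1}$ is replaced by $\eta$ in
(\ref{gen}), so that the front advances alone when it finds no $Y$ particle.
This amounts to putting the two new cards on the deck in the opposite order.
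Theorems \ref{theorem1} and \ref{theorem2} remain true, without the explicit
values of $v$, $w$ and $\mu_\infty$. In Lemma \ref{blind} the deck now reads
$(B_m,1,*,*,\ldots)$, and only two other places need attention.

The first is (\ref{step}). When $B_{j+1}=0$, the particle which jumped to
$j+1$ is now returned to $j$. As $h_t(j)\ge h_t(j+1)>0$ for $j<n$, the
factor in (\ref{step}) becomes
$$
(1-\rho)\frac{h_t(j)}{h_t(j+1)}+\rho h_t(j)
\le\frac{h_t(j)}{h_t(j+1)}\big(1-\rho+\rho h_t(j)\big).
$$
The product of the extra ratios telescopes to $h_t(0)/h_t(n)$. By the
reflection principle, $h_t(n)=P[S_t\in\{-1,0\}]\ge c(1+t)^{-1/2}$. The bound
is thus multiplied by at most $C(1+t)^{1/2}$, and Lemma \ref{wait} still
holds.

The second is the invariance of $\mu_\infty$, for which we used $\nu_\rho$.
For any initial deck, almost surely only finitely many initial cards are
inspected by time $t$ or lie at depth at most $d$ at time $t$. Changing the
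values of the others does not affect $\xi_t(0),\ldots,\xi_t(d)$. By
dominated convergence $\xi_t$ is a Feller process, so its limit law
$\mu_\infty$ is invariant. From $\ee[r_t]=\int_0^t\ee[\xi_s(0)]\,ds$ we get
$\mu_\infty[\xi(0)=1]=v>0$, so that $\mu_\infty\ne\delta_\emptyset$.
Applying (\ref{mix}) to $\mu=\mu_\infty$ then gives
$\mu_\infty(\{\emptyset\})=0$, and (\ref{mix}) classifies the invariant
measures as before.

\begin{thebibliography}{99}

\bibitem{a} S. Asmussen. {\it Applied Probability and Queues}, 2nd ed.
Springer, New York, 2003.

\bibitem{br} J. B\'erard and A. F. Ram\'{\i}rez. Fluctuations of the front
in a one-dimensional model for the spread of an infection. {\it Ann.
Probab.} {\bf 44} (2016), 2770--2816.

\bibitem{b} P. Billingsley. {\it Convergence of Probability Measures}, 2nd
ed. Wiley, New York, 1999.

\bibitem{cqr1} F. Comets, J. Quastel and A. F. Ram\'{\i}rez. Fluctuations of
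the front in a stochastic combustion model. {\it Ann. Inst. H. Poincar\'e
Probab. Statist.} {\bf 43} (2007), 147--162.

\bibitem{cqr2} F. Comets, J. Quastel and A. F. Ram\'{\i}rez. Fluctuations of
the front in a one dimensional model of $X+Y\to2X$. {\it Trans. Amer. Math.
Soc.} {\bf 361} (2009), 6165--6189.

\bibitem{jmr} M. Jara, G. Moreno and A. F. Ram\'{\i}rez. Front propagation
in an exclusion one-dimensional reactive dynamics. arXiv:math/0703173
(2007).

\bibitem{k} H. Kesten. A renewal theorem for random walk in a random
environment. {\it Proc. Sympos. Pure Math.} {\bf 31} (1977), 67--77.

\bibitem{ks} H. Kesten and V. Sidoravicius. A shape theorem for the spread
of an infection. {\it Ann. of Math.} {\bf 167} (2008), 701--766.

\bibitem{ku} T. Kuczek. The central limit theorem for the right edge of
supercritical oriented percolation. {\it Ann. Probab.} {\bf 17} (1989),
1322--1332.

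\bibitem{kt} N. Kumar and G. Tripathy. Velocity of front propagation in the
epidemic model $A+B\to2A$. {\it Eur. Phys. J. B} (2010);
arXiv:cond-mat/0607268.

\bibitem{l} T. M. Liggett. {\it Interacting Particle Systems}. Springer, New
York, 1985.

\bibitem{mskb} J. Mai, I. M. Sokolov, V. N. Kuzovkov and A. Blumen. Front
form and velocity in a one-dimensional autocatalytic $A+B\to2A$ reaction.
{\it Phys. Rev. E} {\bf 56} (1997), 4130--4134.

\bibitem{p} D. Panja. Effects of fluctuations on propagating fronts.
{\it Phys. Rep.} {\bf 393} (2004), 87--174.

\bibitem{sz} A.-S. Sznitman and M. Zerner. A law of large numbers for random
walks in random environment. {\it Ann. Probab.} {\bf 27} (1999), 1851--1869.

\bibitem{wss} C. Warren, E. Somfai and L. M. Sander. Velocity of front
propagation in 1-dimensional autocatalytic reactions. {\it Braz. J. Phys.}
{\bf 30} (2000), 157--162.

\end{thebibliography}

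\end{document}
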